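\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\db}{\bar\partial}
\newcommand{\tC}{\widetilde C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large \bf The Tangent Cones of Prym Theta Divisors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} We determine the tangent cone at every
point of the Prym theta divisor of an \'etale double cover of a
smooth complex curve $C$, including the points where Mumford's linear
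Pfaffian vanishes identically. We prove that the cone is always
reduced, and that it is irreducible if $C$ is not hyperelliptic. This
extends to Prym varieties Kempf's theorem that the tangent cones of a
Jacobian theta divisor are integral. We also compute the multiplicity
of the cone along the general secant spaces of the Prym-canonical
curve.

\medskip
\noindent \textbf{MSC2020 Subject Classification:} 14H40, 14K25, 14B05

\section{Introduction}

This paper solves the problem of finding the tangent cones of a Prym
theta divisor $\Xi$ and their irreducible components. At every point
of $\Xi$ we express the lowest degree term of a local equation as a
Pfaffian whose entries are linear or quadratic forms. We then show
that this term has no repeated factor, and that its irreducible
factors correspond to the components of $\Xi$ through the point. In
particular, all tangent cones of an irreducible Prym theta divisor
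are reduced and irreducible.

For Jacobians these questions have classical answers. By Riemann's
singularity theorem, the multiplicity of the theta divisor at a line
bundle $L$ is $h^0(L)$. Kempf \cite{kempf} proved that the tangent
cone is given by a determinant of linear forms, and that it is
reduced and irreducible with rational singularities; see also
\cite[Chapter VI]{acgh}. For an arbitrary principally polarized
abelian variety, Ein and Lazarsfeld \cite{el} showed that an
irreducible theta divisor is normal with rational singularities.
These properties do not force its tangent cones to be reduced or
irreducible.

Mumford \cite{mum71,mum74} showed that near a point $L$ with
$h^0(L)=2n$, the divisor $\Xi$ is defined by the Pfaffian of a
skew-symmetric matrix of size $2n$. The Pfaffian of the linear part
of this matrix defines the tangent cone, provided that it is not
identically zero. Smith and Varley \cite{sv01} described the cone
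geometrically at the points which are not exceptional in Mumford's
sense. In \cite{sv04} they proved that the linear Pfaffian vanishes
exactly when $L$ contains the pullback of a line bundle $M$ on the
base curve with $h^0(M)>n$. We call such points degenerate.
Casalaina-Martin \cite{cm}, building on work with Friedman
\cite{cmf}, proved that the multiplicity at a degenerate point is the
largest such number $h^0(M)$.

The cone at a degenerate point can carry much geometry. At the triple
point of the theta divisor of a cubic threefold, it is the cone over
the threefold itself; see Beauville \cite{beau}. To our knowledge, no
equation for the cone has been given at degenerate points in general,
and it has not been decided whether all tangent cones of $\Xi$ are
reduced, or when they are irreducible. We give the equation in
Theorem \ref{equation}, whose proof also recovers the multiplicity
formula of \cite{cm}. Our main result, Theorem \ref{main}, answers
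the other two questions. Its proof rests on the fact that the
equation has degree at most two in the direction of every point of
the Prym-canonical curve.

\section{Prym varieties and Pfaffians}

We follow \cite{mum74} for Prym varieties and \cite{acgh} for curves.
Let $C$ be a smooth projective complex curve of genus $g\geq 2$ with
canonical bundle $K$. Let $\pi:\tC\to C$ be a connected \'etale
double cover, with involution $\sigma$ and associated line bundle
$\eta$ of order two. The \emph{Prym variety} and its \emph{theta
divisor} are
\begin{align*}
P&=\{L\in \mathrm{Pic}^{2g-2}(\tC):\ \Nm L\cong K,\ h^0(L)\text{ even}\},\\
\Xi&=\{L\in P:\ h^0(L)>0\}.
\end{align*}
The theta divisor $\widetilde\Theta$ of $\tC$ restricts to $2\Xi$ on
$P$. The tangent space $T$ of $P$ is the anti-invariant part of
$H^1(\tC,\mathcal O)$, and it is dual to $H^0(C,K\otimes\eta)$.

Fix $L\in\Xi$, and put $H=H^0(\tC,L)$ and $\dim H=2n$. Let $F$ be the
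lowest degree term of a local equation of $\Xi$ at $L$. It is a form
on $T$, determined up to a scalar, and it defines the \emph{tangent
cone}.

Evaluation at a point $x\in C$ gives a vector $v_x\in T$, determined
up to a nonzero scalar. These vectors trace out the
\emph{Prym-canonical curve}, and they span $T$ even if finitely many
points are left out. Let $\partial_x$ denote differentiation in the
direction $v_x$. For a form $G$ of degree $m$ on $T$ we write
\[
G(x_1,\ldots,x_m)=\partial_{x_1}\cdots\partial_{x_m}G .
\]
This is the coefficient of $c_1\cdots c_m$ in $G(\sum c_iv_{x_i})$.
For $G\neq0$, let $\delta(G)$ be the maximum over $x\in C$ of the
degree in $c$ of the polynomial $G(v+cv_x)$. The maximum is attained
at all but finitely many $x$, and a form killed by every $\partial_x$
is constant. Therefore
\begin{equation}\label{delta}
\delta(GG')=\delta(G)+\delta(G'),\qquad
\delta(G)\geq 1\ \text{ if }\deg G\geq1 .
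\end{equation}

Let $E=\pi_*L$, so that $H=H^0(C,E)$. We say that $L$ is
\emph{degenerate} if $E$ has a line subbundle $M$ with $h^0(M)>n$.
Such a subbundle is unique, since any two would share a nonzero
section. The next lemma is a form of the criterion of Smith and
Varley \cite{sv04}. We include a short proof.

\begin{lem}\label{sv}
If $L$ is not degenerate, then $H^0(E(-x_1-\cdots-x_n))=0$ for
general points $x_1,\ldots,x_n$ of $C$.
\end{lem}

\pf Let $j\leq n$ be the largest integer such that
$h^0(E(-D))=2n-2j$ for a general effective divisor $D$ of degree $j$,
and suppose that $j<n$. Let $\Omega\subseteq C^j$ be the open set of
tuples $D$ of distinct points for which this equality holds. By the
choice of $j$ and semicontinuity, the sections in $H^0(E(-D))$ span
at most a line in the general fiber of $E$, for every $D\in\Omega$.
So they lie in a line subbundle $M_D$.

Suppose that $D'\in\Omega$ arises from $D\in\Omega$ by replacing one
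point with a point $x'\notin D$. Since $h^0(M_D(-D))\geq2$, some
nonzero section of $M_D$ vanishes on $D+x'$, and hence $M_D=M_{D'}$.
By changing one point at a time, we see that $M_D$ is the same bundle
$M$ for all general $D$. Then $h^0(M(-D))=2n-2j>0$ for general $D$.
This gives $h^0(M)=2n-j>n$, a contradiction. \qed

We shall use Mumford's Pfaffian in Dolbeault form. An isomorphism
$\Nm L\cong K$ identifies $L\otimes\sigma^*L$ with $K_{\tC}$, in such
a way that $\sigma^*(w\cdot\sigma^*w')=w'\cdot\sigma^*w$. For a
smooth $L$-valued $(0,1)$-form $\varphi$ and a smooth section $w$ of
$L$, put
\[
\la\varphi,w\ra=\int_{\tC}\varphi\cdot\sigma^*w .
\]
By Serre duality, $\varphi$ is $\db$-exact if and only if
$\la\varphi,H\ra=0$. The letter $\alpha$ will denote a smooth
$(0,1)$-form on $\tC$ with $\sigma^*\alpha=-\alpha$, and
$[\alpha]\in T$ its class. By Stokes' theorem and the invariance of
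the integral under $\sigma$,
\begin{equation}\label{skew}
\la\db w,w'\ra=-\la\db w',w\ra,\qquad
\la\alpha w,w'\ra=-\la\alpha w',w\ra
\end{equation}
for all smooth sections $w,w'$.

Choose a complement $N$ to the exact forms in the space of $L$-valued
$(0,1)$-forms. It has dimension $2n$. Since no nonzero element of $H$
vanishes on an open set, the forms in $N$ may be taken with support
in any given nonempty open set. The space $Y=\{y:\la N,y\ra=0\}$ is a
complement to $H$ among the smooth sections. Define the Green
operator $\Gamma$ by $\Gamma(N)=0$ and $\Gamma\db y=y$ for $y\in Y$.
It follows from \eqref{skew} that
\begin{equation}\label{green}
\la\varphi,\Gamma\psi\ra=-\la\psi,\Gamma\varphi\ra .
\end{equation}

Let $\alpha$ range over a linear space of representatives of $T$. The
operators $\db+\alpha$ define line bundles $L_\alpha\in P$, and this
gives coordinates on $P$ near $L$.

\begin{prop}[Mumford]\label{mumford}
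For small $\alpha$, the bilinear form
\[
A_\alpha(w,w')=\la\alpha(1+\Gamma\alpha)^{-1}w,w'\ra
=\la\alpha w,w'\ra+\la\alpha w',\Gamma\alpha w\ra+\cdots
\]
on $H$ is skew-symmetric, and $\Pf A_\alpha$ is a local equation of
$\Xi$.
\end{prop}

\pf Each term $\la\alpha(\Gamma\alpha)^iw,w'\ra$ is skew-symmetric,
by $2i+1$ applications of \eqref{skew} and \eqref{green}. For small
$\alpha$, the operator $\db+\alpha$ maps $Y$ isomorphically onto the
quotient of the space of $(0,1)$-forms by $N$. Cancelling this
isomorphism replaces the Dolbeault complex of $L_\alpha$,
holomorphically in $\alpha$, by the map
\[
H\longrightarrow N\cong H^*,\qquad
w\longmapsto(\db+\alpha)(1+\Gamma\alpha)^{-1}w .
\]
This map is $A_\alpha$. So $\det A_\alpha=(\Pf A_\alpha)^2$ is a
local equation of $\widetilde\Theta|_P=2\Xi$. \qed

We also need representatives of the vectors $v_x$. Take a small disc
around $x$ with coordinate $z$, and a smooth function $\chi$
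supported in the disc and equal to $1$ near $x$. If $\theta$ is a
meromorphic $1$-form on the disc with no pole other than $x$, then
\begin{equation}\label{res}
\int\db\chi\cdot\theta=\int\db(\chi^2)\cdot\theta=\kappa\Res_x\theta,
\end{equation}
where $\kappa\neq 0$ is an absolute constant. Let $\varepsilon$ be
$1$ on one sheet of $\tC$ over the disc and $-1$ on the other, and
put
\[
\alpha_x=\varepsilon\,\db\chi/z .
\]
By \eqref{res} we may take $v_x=[\alpha_x]$. Values of sections at
$x$ will refer to fixed local trivializations.

\begin{prop}\label{nondeg}
If $L$ is not degenerate, then $F$ is the Pfaffian of the form
$\la\alpha w,w'\ra$ on $H$. It has degree $n$, it satisfies
$\delta(F)=1$, and it is irreducible.
\end{prop}

\pf Let $w^+,w^-$ be the restrictions of $w\in H$ to the two sheets
near $x$. In suitable trivializations, \eqref{res} gives
\[
\la\alpha_xw,w'\ra=\kappa\bigl(w^+(x)w'^-(x)-w^-(x)w'^+(x)\bigr).
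\]
For $\alpha=\alpha_{x_1}+\cdots+\alpha_{x_n}$, the Pfaffian is
therefore $\pm\kappa^n$ times the determinant of the evaluation map
$H\to\bigoplus E_{x_i}$. This is nonzero for general points by Lemma
\ref{sv}, so the Pfaffian is $F$. The displayed form has rank at most
two, whence $\delta(F)\leq1$. Now apply \eqref{delta}. \qed

\section{The equation at a degenerate point}\label{sect3}

In this section $L$ is degenerate. Let $M\subset E$ be its
distinguished subbundle, and put
\[
k=h^0(M),\qquad e=2n-k .
\]
Thus $0\leq e<k$ and $e\equiv k\pmod 2$. The inclusion of $M$
corresponds to a map $b:\pi^*M\to L$, which does not vanish at both
points of any fiber of $\pi$. Let $W=b\,H^0(M)\subseteq H$, and
define
\[
\beta=b\cdot\sigma^*b,\qquad u(w)=b\cdot\sigma^*w-w\cdot\sigma^*b
\quad (w\in H).
\]
Then $\beta$ is a nonzero section of $K\otimes M^{-2}$, and $u(w)$ is
a section of $K\otimes\eta\otimes M^{-1}$. We have $u(w)=0$ exactly
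when $w/b$ is invariant under $\sigma$. In that case $w/b$ has no
poles, by the property of $b$ just mentioned. Hence the kernel of $u$
is $W$.

For $v=[\alpha]$, $s,s'\in H^0(M)$ and $w\in H$, put
\begin{equation}\label{BS}
B_v(s,w)=\la\alpha bs,w\ra=\frac12\int_{\tC}\alpha\cdot s\,u(w),
\qquad
S_\alpha(s,s')=\la\alpha bs',\Gamma\alpha bs\ra .
\end{equation}
The form $B_v$ depends only on $v$ and on the class of $w$ in $H/W$,
and
\begin{equation}\label{Bx}
B_{v_x}(s,w)=\kappa\, s(x)\,u(w)(x).
\end{equation}
The form $S_\alpha$ is skew-symmetric and quadratic in $\alpha$.

Let $V\subseteq H^0(M)$ be a subspace of dimension $j$, where
$j\geq e$ and $j\equiv e\pmod2$. We call such a subspace
\emph{admissible}, and we write $V(-D)$ for its sections vanishing on
a divisor $D$. Using bases of $V$ and $H/W$, we regard $S_\alpha$ as
a $j\times j$ matrix and $B_v$ as a $j\times e$ matrix, and define
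\begin{equation}\label{FV}
F_V(v)=\Pf\begin{pmatrix}S_\alpha&B_v\\-B_v^t&0\end{pmatrix}.
\end{equation}
Every term contains $e$ entries of $B_v$ and $(j-e)/2$ entries of
$S_\alpha$, so $F_V$ is homogeneous of degree $j$. A change of bases
multiplies it by a nonzero constant. The empty Pfaffian is $1$.

\begin{lem}\label{intrinsic}
The number $F_V(v)$ does not depend on the complement $N$ or on the
representative $\alpha$ of $v$.
\end{lem}

\pf If $B_v$ has rank less than $e$, then the Pfaffian is zero.
Otherwise let $V_0=\{s\in V:B_v(s,\cdot)=0\}$, and take a basis of
$V$ that begins with a basis of $V_0$. Up to sign, the Pfaffian is
$\Pf(S_\alpha|_{V_0})$ times the determinant of the last $e$ rows of
$B_v$. So it is enough to consider $S_\alpha$ on $V_0$.

For $s,s'\in V_0$ the forms $\alpha bs$ and $\alpha bs'$ are exact,
and
\[
S_\alpha(s,s')=\la\alpha bs',y\ra
\]
for any $y$ with $\db y=\alpha bs$. This does not involve $N$. Now
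replace $\alpha$ by $\alpha+\db f$, where $\sigma^*f=-f$, and $y$ by
$y+fbs$. By \eqref{skew}, the right side changes by
\[
\la\alpha bs',fbs\ra-\la\alpha bs,fbs'\ra+\la(\db f)bs',fbs\ra .
\]
The first two terms cancel, since both pairings equal
$-\int f\alpha\cdot\beta ss'$. The third term is
$-\frac12\int\db(f^2)\cdot\beta ss'=0$. \qed

Next we examine $F_V$ in the directions of distinct points
$x_1,\ldots,x_r$. Take disjoint small discs around them and put
$\alpha_i=\alpha_{x_i}$. By Lemma \ref{intrinsic}, we may assume that
the forms in $N$ vanish over these discs. We may also represent a
given $v\in T$ by a form $\alpha_0$ vanishing over them, since every
$(0,1)$-form is exact on a disc. For $0\leq i,l\leq r$ put
\[
S_{il}(s,s')=\la\alpha_lbs',\Gamma\alpha_ibs\ra=-S_{li}(s',s).
\]
If $\alpha=\sum_{i=0}^r c_i\alpha_i$, then
$S_\alpha=\sum_{i,l}c_ic_lS_{il}$.

\begin{lem}\label{local}
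Suppose that $i\geq1$ and $s(x_i)=0$. Then $S_{il}(s,s')=0$ for
$l\neq i$, and
\[
S_{ii}(s,s')=-\kappa\Res_{x_i}\bigl(\beta ss'/z^2\bigr).
\]
\end{lem}

\pf The section $y=\varepsilon\chi\, bs/z$ is smooth and supported
over the $i$-th disc. So $y\in Y$, and $\db y=\alpha_ibs$ gives
$\Gamma\alpha_ibs=y$. If $l\neq i$, then $\alpha_l$ vanishes over
this disc. If $l=i$, then
\[
\la\alpha_ibs',y\ra=-\int_{\tC}\chi\,\db\chi\cdot\beta ss'/z^2 ,
\]
and we apply \eqref{res} on each of the two sheets. \qed

Lemma \ref{local} has two consequences, which are all that we shall
need about $F_V$ in the next section.

\begin{lem}\label{polar}
Let $s_1,\ldots,s_j$ be the chosen basis of an admissible subspace
$V$, and let $w_1,\ldots,w_e$ represent the chosen basis of $H/W$.
For distinct points $x_1,\ldots,x_j$ there is a skew-symmetric
$j\times j$ matrix $\gamma$ such that
\begin{equation}\label{polareq}
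F_V(x_1,\ldots,x_j)=\kappa^e\det\bigl(s_a(x_i)\bigr)\,
\Pf\begin{pmatrix}\gamma&U\\-U^t&0\end{pmatrix},
\end{equation}
where $U$ is the $j\times e$ matrix $(u(w_a)(x_i))_{i,a}$. For $j=e$
the last factor is $\pm\det U$.
\end{lem}

\pf For $i\neq l$, Lemma \ref{local} shows that $S_{il}(s,s')$
vanishes if $s(x_i)=0$ or $s'(x_l)=0$. Hence
$S_{il}(s,s')=\gamma_{il}s(x_i)s'(x_l)$ for some skew-symmetric
matrix $\gamma$. Take $\alpha=\sum_{i=1}^jc_i\alpha_i$ and
$Z=(c_is_a(x_i))_{a,i}$. Modulo $c_1^2,\ldots,c_j^2$ we have
$S_\alpha=Z\gamma Z^t$, while $B_v=\kappa ZU$ by \eqref{Bx}. The
identity $\Pf(RAR^t)=\det R\,\Pf A$ now gives the coefficient of
$c_1\cdots c_j$ in \eqref{FV}. \qed

\begin{lem}\label{deriv}
Let $V$ be admissible of dimension $j$. Then $F_V\neq0$. Moreover:
\begin{itemize}
\item[(1)] If $j=e$, then $\delta(F_V)\leq1$.
\item[(2)] If $j>e$, then $\delta(F_V)=2$. For all but finitely many
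$x\in C$, the subspace $V(-2x)$ has dimension $j-2$, and
$\partial_x^2F_V$ is a nonzero constant multiple of $F_{V(-2x)}$.
\end{itemize}
\end{lem}

\pf If $j=e$, then $F_V=\pm\det B_v$. The matrix $B_{v_x}$ has rank
at most one, so $\delta(F_V)\leq1$. The sections
$u(w_1),\ldots,u(w_e)$ are linearly independent. Hence both
determinants in Lemma \ref{polar} are nonzero at general points, and
$F_V\neq0$.

Let $j>e$. For all but finitely many $x$ we have $\beta(x)\neq0$, and
$V$ has a basis $s_1,\ldots,s_j$ in which $s_a$ vanishes at $x$ to
order exactly $a-1$. Consider the matrix in \eqref{FV} for
$\alpha_0+c\alpha_x$. By Lemma \ref{local} and \eqref{Bx}, the
variable $c$ occurs only in the row and column of $s_1$. The
coefficient of $c^2$ in the entry $(s_a,s_1)$, where $a\geq2$, is
$-\kappa\Res_x(\beta s_as_1/z^2)$. This is nonzero for $a=2$ and zero
for $a>2$. The entries of $B$ are at most linear in $c$.

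Expanding the Pfaffian along the row of $s_1$, we find that
$F_V(v+cv_x)$ has degree at most two in $c$. Its coefficient of $c^2$
is a nonzero multiple of the Pfaffian with $s_1$ and $s_2$ deleted,
which is $F_{V(-2x)}(v)$. By induction on $j$, this form is nonzero.
\qed

We can now identify the tangent cone. The degree count below, for a
Pfaffian with entries of orders one and two, is the same as the one
used for Schur's $Q$-functions by Chen, Dou, Tang and Yang
\cite{cdty}.

\begin{thm}\label{equation}
At a degenerate point $L$, the tangent cone of $\Xi$ is defined by
the Pfaffian \eqref{FV} with $V=H^0(M)$, which is a nonzero form of
degree $k=h^0(M)$.
\end{thm}

\pf Extend a basis of $W$ to a basis of $H$, and consider the matrix
$A_\alpha$ of Proposition \ref{mumford}. By \eqref{BS}, the entries
with both indices in $W$ have no linear part and have quadratic part
$S_\alpha$. The entries with just the first index in $W$ have linear
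part $B_v$. The remaining entries vanish at $\alpha=0$.

Suppose that a perfect matching of the $2n$ indices has $i$ pairs
with neither index in $W$. Then it has $e-2i$ mixed pairs and
$(k-e)/2+i$ pairs inside $W$. Its term in $\Pf A_\alpha$ has order at
least
\[
i+(e-2i)+(k-e+2i)=k+i .
\]
So $\Pf A_\alpha$ has order at least $k$, and its part of degree $k$
is $F_{H^0(M)}$. This is nonzero by Lemma \ref{deriv}. \qed

For example, let $C$ be a smooth plane quintic, let
$M=\mathcal O_C(1)$, and suppose that $h^0(M\otimes\eta)=1$. For
$L=\pi^*M$ we have $n=2$, $k=3$ and $e=1$. Theorem \ref{equation}
gives
\[
F=S_{12}B_3-S_{13}B_2+S_{23}B_1,
\]
where now $S_{12},S_{13},S_{23}$ stand for the quadratic entries of
$S_\alpha$ and $B_1,B_2,B_3$ for the linear entries of $B_v$. This is
the equation of a cubic threefold containing the line
$B_1=B_2=B_3=0$, in agreement with \cite{beau}.

\section{The components of the tangent cone}

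By \eqref{delta} and Lemma \ref{deriv}, each form $F_V$ has at most
two irreducible factors, counted with multiplicity. In this section
we show that two factors can occur only when $C$ is hyperelliptic. We
begin with the case $\dim V=e+2$, to which the others will be
reduced.

\begin{lem}\label{base}
Let $\dim V=e+2$, and suppose that $F_V=GG'$ with $G$ and $G'$
nonconstant. Then $C$ is hyperelliptic, and $G$ and $G'$ are not
proportional.
\end{lem}

\pf We have $\delta(G)=\delta(G')=1$. By Lemma \ref{deriv}, for
general $x$ the product $\partial_xG\,\partial_xG'$ is a nonzero
multiple of $F_{V(-2x)}$, and $\delta(F_{V(-2x)})\leq1$. So one of
the two derivatives is constant. We may assume that $G'$ is a linear
form, which we denote by $\omega$. Then $G$ has degree $e+1$. For $x$
outside a finite set we have $\omega(x)\neq0$ and
\begin{equation}\label{dG}
\partial_xG=c_xF_{V(-2x)},\qquad c_x\neq0 .
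\end{equation}

We claim that the curve $X\subseteq\mathbb P^{e+1}$ onto which $V$
maps $C$ is a rational normal curve. This is clear for $e=0$. Let
$e\geq1$, and suppose that $\deg X>e+1$. Fix general points
$y_2,\ldots,y_e$ of $C$. In a projective space of dimension at least
three, the projection of a nondegenerate irreducible curve from a
general point of the curve is birational onto its image, by the
general position theorem \cite[Chapter III]{acgh}. Hence the
three-dimensional space $V(-y_2-\cdots-y_e)$ defines a map $\phi$
from $C$ onto a plane curve of degree $\deg X-(e-1)\geq3$.

By \eqref{dG} and Lemma \ref{polar}, the value
$G(x,y,y_2,\ldots,y_e)$ at distinct points is a nonzero multiple of a
product of two determinants, for $x$ outside a finite set. The second
determinant does not involve $x$, and it vanishes for only finitely
many $y$. The first vanishes exactly when
\[
V(-2x-y-y_2-\cdots-y_e)\neq0 .
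\]
Thus there is a finite set $\Sigma\subset C$ such that, for distinct
$x,y\notin\Sigma$, the points $\phi(x)$ and $\phi(y)$ are smooth on
$\phi(C)$ and
\[
G(x,y,y_2,\ldots,y_e)=0\iff
\phi(y)\text{ lies on the tangent line at }\phi(x).
\]
The left side is symmetric in $x$ and $y$. However, in characteristic
zero, a general tangent line to an irreducible plane curve of degree
at least three avoids any given finite set and meets the curve
transversally at a further point. If it is tangent at $\phi(x)$ and
transversal at $\phi(y)$, then the right side holds for $(x,y)$ and
fails for $(y,x)$. This contradiction proves the claim.

So $V$ defines a map $f:C\to X\cong\mathbb P^1$, which has degree at
least two. Let $y,y'$ be distinct points of a general fiber of $f$.
Evaluation at $y$ and evaluation at $y'$ are nonzero proportional
functionals on $V$. By Lemma \ref{polar} and continuity, we have
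$F_V(y,y',x_1,\ldots,x_e)=0$ for all $x_1,\ldots,x_e$, that is,
\[
\partial_y\partial_{y'}F_V=0 .
\]
We also have $\partial_y\partial_{y'}G=0$. For $e=0$ this holds
because $G$ is linear. For $e\geq1$ it follows from \eqref{dG} and
Lemma \ref{polar}, since every section in $V(-2y)$ vanishes at $y'$.
Applying the Leibniz rule to $F_V=\omega G$, we obtain
\begin{equation}\label{sign}
\frac{\partial_yG}{\omega(y)}=-\frac{\partial_{y'}G}{\omega(y')} .
\end{equation}

Both sides of \eqref{sign} are nonzero by \eqref{dG}. Three nonzero
forms cannot be pairwise negatives of each other. Therefore $f$ has
degree two, and $C$ is hyperelliptic. Finally, if $G=c\,\omega$ for a
constant $c\neq0$, then \eqref{sign} reads $c=-c$, which is
impossible. \qed

This brings us to the main theorem.

\begin{thm}\label{main}
Let $\tC\to C$ be a connected \'etale double cover of a smooth
projective complex curve of genus at least two, and let $L$ be any
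point of the Prym theta divisor $\Xi$. Then the tangent cone of $\Xi$
at $L$ is reduced. If $C$ is not hyperelliptic, it is irreducible. In
all cases, its irreducible components are the tangent cones of the
components of $\Xi$ through $L$, and there are at most two of them.
\end{thm}

\pf We first extend Lemma \ref{base} to every admissible $V$ with
$\dim V>e$, by induction on $\dim V$. Let $\dim V>e+2$, and let
$F_V=GG'$ with both factors nonconstant. Then
$\delta(G)=\delta(G')=1$. For general $x$, Lemma \ref{deriv} shows
that $\partial_xG\,\partial_xG'$ is a nonzero multiple of
$F_{V(-2x)}$, and that $\delta(F_{V(-2x)})=2$. Differentiation does
not increase $\delta$, so both $\partial_xG$ and $\partial_xG'$ are
nonconstant. By induction, $C$ is hyperelliptic and these two forms
are not proportional. Hence $G$ and $G'$ are not proportional either.

If $L$ is degenerate, we apply this to $F=F_{H^0(M)}$. Since $F$ has
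at most two irreducible factors counted with multiplicity, it has no
repeated factor, and it is irreducible unless $C$ is hyperelliptic.
If $L$ is not degenerate, then $F$ is irreducible by Proposition
\ref{nondeg}. This proves the first two assertions.

If $C$ is not hyperelliptic, the irreducibility of $F$ implies that
only one component of $\Xi$ passes through $L$. If $C$ is
hyperelliptic, then $(P,\Xi)$ is a Jacobian or a product of two
Jacobians \cite[Section 7]{mum74}. In that case $\Xi$ has at most two
components, and each of them has irreducible tangent cones by Kempf's
theorem \cite{kempf}. The last assertion follows. \qed

A complex quadratic form of rank at most two is a product of linear
forms. So the theorem has the following consequence.

\begin{cor}
If a Prym theta divisor is irreducible, then its tangent quadric at
every double point has rank at least three.
\end{cor}

\section{Singularities of the tangent cone}

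The question of which secant varieties of the Prym-canonical curve
lie in the tangent cone was studied in \cite{cm}. The equation of the
cone gives the exact multiplicities.

\begin{thm}\label{secant}
Let $1\leq r\leq n$, and let $\Pi\subseteq T$ be the span of
$v_{x_1},\ldots,v_{x_r}$ for general points $x_1,\ldots,x_r$. The
multiplicity of the tangent cone at a general point of $\Pi$ is $n-r$
if $L$ is not degenerate, and
\[
\max\{n-r,\ k-2r\}
\]
if $L$ is degenerate with $k=h^0(M)$.
\end{thm}

\pf The multiplicity is $\deg F-d$, where $d$ is the total degree of
$F(v+\sum c_iv_{x_i})$ in $c_1,\ldots,c_r$. Recall that $\partial_x$
does not kill a nonconstant form when $x$ is general. If $L$ is not
degenerate, this fact and $\delta(F)=1$ give $d=r$.

Let $L$ be degenerate, and put $a=\min\{r,k-n\}$. Choose a basis of
$H^0(M)$ in which all but $r$ sections vanish at $x_1,\ldots,x_r$. By
Lemma \ref{local} and \eqref{Bx}, the variables $c_i$ occur only in
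the rows and columns of these $r$ sections. So at most $r$ factors of
a term of the Pfaffian involve them. Each term has $(k-e)/2=k-n$
factors from $S_\alpha$, and its other factors are at most linear in
the $c_i$. Hence $d\leq r+a$.

Conversely, $a$ applications of Lemma \ref{deriv} show that
$\partial_{x_1}^2\cdots\partial_{x_a}^2F$ is a nonzero form. Its
degree $k-2a$ is at least $r-a$, so it is not killed by
$\partial_{x_{a+1}}\cdots\partial_{x_r}$. Thus $d=r+a$, and
$k-d=\max\{n-r,k-2r\}$. \qed

Bath, Musta\c t\u a and Walther \cite{bmw} proved that an irreducible
complex polynomial of degree at most one in each variable defines a
hypersurface with rational singularities. If $L$ is not degenerate,
then Proposition \ref{nondeg} shows that $F$ is such a polynomial in
any basis of $T$ consisting of vectors $v_x$. We therefore obtain the
following result.

\begin{cor}
The tangent cone of $\Xi$ at a point which is not degenerate has
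rational singularities.
\end{cor}

We have not proved this further property of Kempf's cones at
degenerate points, where $F$ has degree two in the direction of a
general $v_x$. We do not know whether it holds there for every
nonhyperelliptic curve $C$.

\end{document}
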